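\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,mathrsfs,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[subsection]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Jc}{\mathcal{J}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Sr}{\mathscr{S}}
\newcommand{\fb}{\mathbf{f}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\af}{\mathfrak{a}}
\newcommand{\bfr}{\mathfrak{b}}
\DeclareMathOperator{\Spec}{Spec}
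\DeclareMathOperator{\length}{length}

\begin{document}

\title{Moving quadrics and the syzygy bundle of a tensor product surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bus\'e and Chen showed that the implicit equation of a tensor product surface with locally complete intersection base points is the determinant of a complex built from moving planes and moving quadrics, and they determined when this complex is a single square matrix. We give a short proof of both theorems. The complex comes from one long exact cohomology sequence attached to the rank three bundle of syzygies, and the criterion comes from evaluating the complex at a point off the surface. The argument covers parameterizations of any degree and base points with three local generators.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Writing the equation of a parameterized surface as a determinant is an old problem of elimination theory, and geometric modeling has made small determinants especially desirable. We consider it for tensor product surfaces. Fix an algebraically closed field $k$, the bigraded ring $R=k[s_0,s_1;t_0,t_1]$ and the graded ring $S=k[x_0,\ldots,x_3]$. Four forms $\fb=(f_0,\ldots,f_3)$ of bidegree $(m,n)$, with $m,n\geq1$ and without common factor, define a map
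$$\phi:X=\PP^1\times\PP^1\dashrightarrow\PP^3$$
whose base scheme $\Bc$ is finite. We suppose that the closure of the image is a surface $\Sr$, with irreducible equation $F$, and we put $\deg\phi=[k(X):k(\Sr)]$.

\medskip

The method of moving quadrics is due to Sederberg and Chen \cite{SC95}. An element of $R_{(a,b)}\otimes S$ \emph{follows} $\phi$ if it vanishes under the substitution $x_i\mapsto f_i$. Those of degree one in the $x_i$ are the \emph{moving planes} $V_{(a,b)}$, that is, the syzygies of $\fb$ of bidegree $(a,b)$. Those of degree two are the \emph{moving quadrics} $W_{(a,b)}$. Take a basis $L_1,\ldots,L_l$ of $V_{(a,b)}$, and quadrics $Q_1,\ldots,Q_q$ that give a basis of $W_{(a,b)}/S_1V_{(a,b)}$. Their coordinates in a basis of $R_{(a,b)}$ are the columns of a matrix $\MM_{(a,b)}$ over $S$. The aim of the method is to recover $F$ from this matrix.

\medskip

Cox, Goldman and Zhang \cite{CGZ00} justified the method for birational maps with no base points and $V_{(m-1,n-1)}=0$. The last condition was removed in \cite{LCS19}, and base points were admitted, under several restrictions, in \cite{AHW05}. The general theorems for base points that are locally complete intersections (l.c.i.) are due to Bus\'e and Chen \cite{BC21}. They involve the largest degree $\mu_0$ of a minimal generator of the $k[s_0,s_1]$-module $\bigoplus_aV_{(a,n-1)}$, and the components
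$$(\Rc_I)_{(a,b)}=\bigoplus_{j\geq0}(I^j)_{(a+jm,\,b+jn)}$$
of the Rees algebra of $I=(\fb)$, on which $x_i$ acts as $f_i$. Determinants are always taken up to a nonzero constant.

\begin{thm}\label{thm:1}
Suppose that the base points are l.c.i., and let $\mu\geq\mu_0$. Then $\MM_{(\mu-1,n-1)}$ is a square matrix with determinant $F^{\deg\phi}$ if and only if three general linear combinations $\fb'=(f_0',f_1',f_2')$ of the $f_i$ have no nonzero syzygy of bidegree $(\mu-1,n-1)$.
\end{thm}

\begin{thm}\label{thm:2}
Suppose that the base points are l.c.i., and let $\mu\geq\mu_0$. Then $(\Rc_I)_{(\mu-1,n-1)}$ has a minimal graded free resolution
\begin{equation}\label{eq:res}
0\to S(-2)^r\xrightarrow{\partial_2}S(-1)^l\oplus S(-2)^q\xrightarrow{\partial_1}S^{\mu n},
\end{equation}
whose determinant is $F^{\deg\phi}$. Here $\partial_1$ has matrix $\MM_{(\mu-1,n-1)}$, and $\partial_2$ is a matrix of linear forms given by a basis of the second Koszul cycles of $\fb$ with coefficients in $R_{(\mu-1,n-1)}$.
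\end{thm}

These contain Theorems 1.1 and 1.2 of \cite{BC21}, where $\deg\phi=1$. Exchanging the factors of $X$ gives the statements in bidegree $(m-1,\nu-1)$. We also prove the versions \cite[Theorems 4.4 and 5.4]{BC21}, in which a base point may need three local generators. In that setting \cite{BC21} shows that the condition on $\fb'$ is sufficient, and we find that it is also necessary.

The proof in \cite{BC21} compares the spectral sequences of three double complexes and computes Hilbert functions with the Grothendieck--Serre formula. It takes the local acyclicity of the approximation complex, and the determinant, from \cite{Bot11}. For Theorem \ref{thm:1} it also needs a theorem of Hoffman and Wang on Koszul syzygies \cite{HW06}. Chen and Wang \cite{CW26} have extended the spectral sequence argument to toric varieties and coefficient ideals. An elementary and algorithmic treatment of the l.c.i.\ case is the subject of \cite{LCSG22}; we know that paper only through its abstract, and make no detailed comparison with it.

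Our proof uses none of these results. It rests on two observations. First, the syzygies of $\fb$ form a vector bundle on all of $X$, base points included. Once they are twisted by $\Oc(\mu-1,n-1)$, its exterior powers are, away from $\Bc$, quotients of sums of copies of the top one, which has no cohomology. This supplies all the vanishing we need. Second, Theorem \ref{thm:1} is the exactness of \eqref{eq:res} at the center of the projection that defines $\fb'$.

Several ingredients are borrowed. Taking the cohomology of a twisted Koszul resolution of a graph is the method of Gruson, Lazarsfeld and Peskine \cite{GLP83}, and a case of the technique explained in \cite[Chapter 5]{Wey03}. Our Koszul complex is the sheaf version of the approximation complex of \cite{BJ03,Bot11,BC21}. The idea of reading the quadrics off the cohomology of its second term comes from \cite{BCS10,BC21}. Resolutions of the symmetric algebra of a finite base locus are also studied in \cite{Big18}, and the extraneous factors in Proposition \ref{prop:det} were identified in \cite{BCJ09}.

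\medskip

Section \ref{sec:prel} introduces the syzygy bundle and Section \ref{sec:coh} proves the vanishing lemma. Theorem \ref{thm:2} is proved in Section \ref{sec:res}. Section \ref{sec:det} contains the proof of Theorem \ref{thm:1} and an example.

\section{Preliminaries on the syzygy bundle}\label{sec:prel}

Let $\Ic\subset\Oc_X$ be the ideal sheaf of $\Bc$. For $p\in\Bc$, write $d_p$ for the colength of $\Ic_p$ and $e_p$ for its Hilbert--Samuel multiplicity.

\subsection*{Assumption} \emph{From now on, each $\Ic_p$ is generated by at most three elements.} We write $\Bc_3$ for the set of points where three are needed. The l.c.i.\ case is $\Bc_3=\emptyset$.

\subsection{Determinants}
If $C_\bullet$ is a finite free resolution of a torsion $S$-module $M$, then
\begin{equation}\label{eq:det}
\det C_\bullet=\prod_h h^{\length M_{(h)}},
\end{equation}
where $(h)$ runs over the height one primes of $S$ \cite[Appendix A]{GKZ}. For a resolution of length one this is the usual determinant. For length two it is a nonzero maximal minor of $\partial_1$ divided by the complementary minor of $\partial_2$.

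\subsection{The bundle and its zero scheme}
Define $\Ec$ by the exact sequence
\begin{equation}\label{eq:E}
0\to\Ec\to\Oc_X\otimes S_1\xrightarrow{x_i\mapsto f_i}\Ic(m,n)\to0,
\end{equation}
so that $H^0(\Ec(a,b))=V_{(a,b)}$. The local rings of $X$ have global dimension at most two, and $\Ec$ is locally a second syzygy of $\Oc_\Bc$. Hence $\Ec$ is locally free, of rank three. Outside $\Bc$, the sequence \eqref{eq:E} is an exact sequence of vector bundles. Since removing finitely many points does not change the Picard group of $X$, it follows that
\begin{equation}\label{eq:detE}
\wedge^3\Ec\simeq\Oc_X(-m,-n).
\end{equation}

Local sections of $\Ec$ are linear forms in the $x_i$. They generate a sheaf of graded ideals $\Jc\subset\Oc_X\otimes S$, which defines a closed subscheme $Y\subset X\times\Aff^4$, where $\Aff^4=\Spec S$. By \eqref{eq:E}, the fiber of $Y$ over a point $p$ is a linear subspace of $\Aff^4$ of dimension $\dim_k(\Ic\otimes k(p))$. For $p\in\Bc_3$ it is a hyperplane $H_p$, whose equation we call $L_p$. Over $X\setminus\Bc$, the scheme $Y$ is the line bundle whose fiber at $p$ is spanned by $\fb(p)$. Let $Y_0$ be the closure of this line bundle.

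\begin{prop}\label{prop:Y}
The Koszul complex
\begin{equation}\label{eq:kos}
0\to\wedge^3\Ec\otimes S(-3)\to\wedge^2\Ec\otimes S(-2)\to\Ec\otimes S(-1)\to\Jc\to0
\end{equation}
is exact. The components of $Y$ are $Y_0$ and the $\{p\}\times H_p$ for $p\in\Bc_3$. If $\Bc_3=\emptyset$, then $H^0(\Jc(a,b))$ is the module of all elements of $R_{(a,b)}\otimes S$ that follow $\phi$.
\end{prop}

\begin{proof}
The description of the fibers gives $\dim Y=3$. Locally, $Y$ is cut out by three equations in a smooth variety of dimension six, so these form a regular sequence. Therefore \eqref{eq:kos} is exact, every component of $Y$ has dimension three, and there are no embedded components \cite[\S\S16--17]{Mat}. This gives the list of components. If $\Bc_3=\emptyset$, then $Y$ is irreducible and generically reduced, hence integral. An element of $R_{(a,b)}\otimes S_j$ then vanishes on $Y$ exactly when it vanishes at all points $(p,\lambda\fb(p))$, that is, when it follows $\phi$.
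\end{proof}

When $\Bc_3\neq\emptyset$, we define $W_{(a,b)}$ to be the degree two part of $H^0(\Jc(a,b))$, and we build $\MM_{(a,b)}$ from this space. This is the convention of \cite{BC21}. Indeed, on each chart $s_it_j\neq0$ the ideal $\Jc$ is generated by the dehomogenized moving planes. So $\bigoplus_{a,b}H^0(\Jc(a,b))$ is the saturation, with respect to $(s_0,s_1)(t_0,t_1)$, of the ideal generated by the moving planes.

\section{Cohomology of the exterior powers}\label{sec:coh}

For the rest of the paper we fix $\mu\geq\mu_0$ and set
$$\Lc=\Oc_X(\mu-1,n-1),\qquad \Fc_j=\wedge^j\Ec\otimes\Lc\quad(j=1,2,3).$$

\begin{lem}\label{lem:van}
The sheaf $\Fc_3$ has no cohomology, and $H^1(\Fc_1)=H^2(\Fc_1)=H^2(\Fc_2)=0$.
\end{lem}

\begin{proof}
Let $\pi:X\to\PP^1$ be the first projection. By \eqref{eq:detE} we have $\Fc_3\simeq\Oc_X(\mu-m-1,-1)$, so $\pi_*\Fc_3=R^1\pi_*\Fc_3=0$.

The map $\Oc_X^4\to\Ec^\vee$ dual to the inclusion in \eqref{eq:E} is surjective outside $\Bc$, and $\Fc_j\simeq\wedge^{3-j}\Ec^\vee\otimes\Fc_3$. So there is a map
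$$\wedge^{3-j}(\Oc_X^4)\otimes\Fc_3\to\Fc_j$$
whose cokernel has finite support. The fibers of $\pi$ are curves, so $R^i\pi_*=0$ for $i\geq2$ and $R^1\pi_*$ is right exact. This functor kills the source and the cokernel of our map, hence $R^1\pi_*\Fc_j=0$. It follows that $H^i(X,\Fc_j)=H^i(\PP^1,\pi_*\Fc_j)$ for all $i$ \cite[Exercise III.8.1]{Har}. This proves everything except $H^1(\Fc_1)=0$.

The module $\bigoplus_aV_{(a,n-1)}$ is the kernel of a graded map of free $k[s_0,s_1]$-modules, so it is free. Let $\mu_i\leq\mu_0$ be the degrees of the elements of a homogeneous basis. The associated sheaf is $\pi_*\Ec(0,n-1)$, so $\pi_*\Fc_1\simeq\bigoplus_i\Oc_{\PP^1}(\mu-1-\mu_i)$. All these degrees are at least $-1$, so $H^1$ vanishes.
\end{proof}

\section{Moving quadrics and the free resolution}\label{sec:res}

Write $V$, $W$ and $\MM$ for $V_{(\mu-1,n-1)}$, $W_{(\mu-1,n-1)}$ and $\MM_{(\mu-1,n-1)}$, and put
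$$N=H^0(\Jc\otimes\Lc),\qquad M=(R_{(\mu-1,n-1)}\otimes S)/N.$$
If $\Bc_3=\emptyset$, then $M=(\Rc_I)_{(\mu-1,n-1)}$ by Proposition \ref{prop:Y}.

Let $Z$ be the space of second Koszul cycles of $\fb$ with coefficients in $R_{(\mu-1,n-1)}$, and let $r=\dim Z$. Its elements are the alternating $4\times4$ matrices $(g_{ij})$ with entries in $R_{(\mu-1,n-1)}$ such that $\sum_ig_{ij}f_i=0$ for all $j$. The rule
\begin{equation}\label{eq:d2}
(g_{ij})\mapsto\sum_j\Big(\sum_ig_{ij}x_i\Big)\otimes x_j
\end{equation}
identifies $Z$ with the kernel of the multiplication map $V\otimes S_1\to W$, because $\sum g_{ij}x_ix_j=0$ means exactly that $(g_{ij})$ is alternating.

\begin{thm}\label{thm:res}
The module $M$ has a minimal graded free resolution \eqref{eq:res}, in which $\partial_1$ has matrix $\MM$, and $\partial_2$ is the map $Z\otimes S(-2)\to V\otimes S(-1)$ given by \eqref{eq:d2}, with zero component in $S(-2)^q$. Moreover, $M=H^0(Y,\Lc|_Y)$.
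\end{thm}

\begin{proof}
Tensor \eqref{eq:kos} with $\Lc$, and let $\Cc$ be the cokernel of the first map. Since $\Fc_3$ has no cohomology, $H^i(\Cc)=H^i(\Fc_2)\otimes S(-2)$ for all $i$. Now take the cohomology of
$$0\to\Cc\to\Fc_1\otimes S(-1)\to\Jc\otimes\Lc\to0.$$
By Lemma \ref{lem:van}, we get $H^1(\Jc\otimes\Lc)=0$ and an exact sequence
\begin{equation}\label{eq:les}
0\to H^0(\Fc_2)\otimes S(-2)\to V\otimes S(-1)\to N\to H^1(\Fc_2)\otimes S(-2)\to0.
\end{equation}
The vanishing gives $M=H^0(Y,\Lc|_Y)$. The degree two part of \eqref{eq:les} identifies $H^0(\Fc_2)$ with $Z$ and $H^1(\Fc_2)$ with $W/S_1V$. So $Q_1,\ldots,Q_q$ map to a basis of the free module on the right, and
$$N=SV\oplus SQ_1\oplus\cdots\oplus SQ_q,$$
where $SV$ is resolved by $0\to Z\otimes S(-2)\to V\otimes S(-1)$. This is the stated resolution. It is minimal because its nonzero entries have positive degree.
\end{proof}

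\begin{prop}\label{prop:det}
The determinant of this resolution is
$$\Delta=F^{\deg\phi}\prod_{p\in\Bc_3}L_p^{\lambda_p},$$
where $\lambda_p\geq1$ is the length of the local ring of $Y$ at the generic point of $\{p\}\times H_p$. The module $M$ is supported on the hypersurface $\Delta=0$.
\end{prop}

\begin{proof}
The support of $M=H^0(Y,\Lc|_Y)$ lies in the image of $Y$ in $\Aff^4$, which is contained in $\Delta=0$ by Proposition \ref{prop:Y}. Let $\qq\subset S$ be a prime of height one. A point $y$ of $Y$ that lies over $\Spec S_\qq$ has a residue field of transcendence degree at least three. Hence it is the generic point of a component of $Y$, and it lies over $\qq$. Thus $Y\times_{\Aff^4}\Spec S_\qq$ is Artinian, the bundle $\Lc$ is trivial on it, and
$$\length M_\qq=\sum_{y\mapsto\qq}\length(\Oc_{Y,y})\,[k(y):k(\qq)].$$
The scheme $Y$ is generically reduced along $Y_0$, and $Y_0$ dominates the cone $F=0$. If $f_i\neq0$, the extension of function fields is $k(\Sr)(x_i)\subset k(X)(x_i)$, of degree $\deg\phi$. The component $\{p\}\times H_p$ maps isomorphically onto $L_p=0$. We conclude by \eqref{eq:det}.
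\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
Take $\Bc_3=\emptyset$ in Theorem \ref{thm:res} and Proposition \ref{prop:det}.
\end{proof}

The next lemma plays no role in the l.c.i.\ case. It gives the value of $\lambda_p$ found in \cite{BCJ09}, and so completes the proof of \cite[Theorem 4.4]{BC21}.

\begin{lem}\label{lem:mult}
For $p\in\Bc_3$ we have $\lambda_p=e_p-d_p$.
\end{lem}

\begin{proof}
Let $\mm$ be the maximal ideal of $\Oc_{X,p}$. Dehomogenize the $f_i$ near $p$ and number them so that $\Ic_p=(f_0,f_1,f_2)$. Let $A$ be the localization of $\Oc_{X,p}[x_0,x_1,x_2]$ at the prime generated by $\mm$. It is a regular local ring of dimension two, flat over $\Oc_{X,p}$, with maximal ideal $\mm A$. So $\af=\Ic_pA$ has colength $d_p$ and multiplicity $e_p$.

Let $\Sigma\subset A^3$ be the module of syzygies of $(f_0,f_1,f_2)$, and let $\xi:A^3\to A$ send $(a_i)$ to $\sum a_ix_i$. A syzygy that expresses $f_3$ in terms of the other $f_i$ eliminates $x_3$ from the equations of $Y$, so $\lambda_p=\length A/\xi(\Sigma)$. As $x_2$ is a unit, $\xi$ is onto, and its kernel is generated by $(x_2,0,-x_0)$ and $(0,x_2,-x_1)$. Therefore
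$$A/\xi(\Sigma)\simeq A^3/(\Sigma+\ker\xi)\simeq\af/\bfr,\qquad\bfr=(x_2f_0-x_0f_2,\ x_2f_1-x_1f_2).$$
It remains to see that $\bfr$ has colength $e_p$.

We have $\dim_k\Ic_p^j/\mm\Ic_p^j\leq\length\Ic_p^j/\Ic_p^{j+1}=O(j)$. So for large $j$ there is a nonzero ternary form $\Phi$ of degree $j$ over $k$ with $\Phi(f_0,f_1,f_2)\in\mm\Ic_p^j$. Now
$$x_2^j\,\Phi(f_0,f_1,f_2)\equiv f_2^j\,\Phi(x_0,x_1,x_2)\pmod{\bfr\af^{j-1}},$$
and $\Phi(x_0,x_1,x_2)$ is a unit of $A$. Since $\af=\bfr+(f_2)$, we get $\af^j=\bfr\af^{j-1}+\mm\af^j$, and $\af^j=\bfr\af^{j-1}$ by Nakayama's lemma. Thus $\bfr$ is a reduction of $\af$, and has the same multiplicity $e_p$. For a parameter ideal of a regular local ring, multiplicity equals colength \cite[Theorems 14.13 and 17.11]{Mat}.
\end{proof}

\section{Determinantal formulas}\label{sec:det}

Since $M$ is a torsion module, the ranks in \eqref{eq:res} satisfy $l+q=\mu n+r$. So $\MM$ is square exactly when $r=0$, and then $\det\MM=\Delta$. It remains to compute $r$.

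Write $f_i'=\ell_i(\fb)$, where $\ell_0,\ell_1,\ell_2$ are independent linear forms, and let $c\in k^4$ span their common kernel. The only generality we require of $\fb'$ is that $\Delta(c)\neq0$. In the l.c.i.\ case this says that the center of the projection $(\ell_0:\ell_1:\ell_2)$ is not on $\Sr$.

\begin{prop}\label{prop:r}
The space $Z$ is isomorphic to the space of syzygies of $\fb'$ of bidegree $(\mu-1,n-1)$.
\end{prop}

\begin{proof}
The point $c$ is outside the support of $M$. The resolution therefore becomes split exact after localizing at $c$, and stays exact when evaluated at $c$:
$$0\to Z\xrightarrow{\partial_2(c)}V\oplus k^q\xrightarrow{\partial_1(c)}R_{(\mu-1,n-1)}\to0.$$
The image of $\partial_2(c)$ lies in $V$, so $Z\simeq\{L\in V: L(c)=0\}$. An element of $R_{(\mu-1,n-1)}\otimes S_1$ vanishes at $c$ if and only if it can be written, necessarily uniquely, as $g_0\ell_0+g_1\ell_1+g_2\ell_2$. It then lies in $V$ if and only if $g_0f_0'+g_1f_1'+g_2f_2'=0$.
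\end{proof}

Let $\eta_0$ be the least $a$ for which $\fb'$ has a nonzero syzygy of bidegree $(a,n-1)$. It exists because $3n(a+1)>2n(a+m+1)$ for large $a$. Let $d=\sum_{p\in\Bc}d_p$.

\begin{thm}\label{thm:main}
Suppose that every base point has at most three local generators, and let $\mu\geq\mu_0$. Then $\MM_{(\mu-1,n-1)}$ is square if and only if $\mu\leq\eta_0$. In that case it consists of $2n(\mu-m)+d$ moving planes and $n(2m-\mu)-d$ moving quadrics, and
$$\det\MM_{(\mu-1,n-1)}=F^{\deg\phi}\prod_{p\in\Bc_3}L_p^{e_p-d_p}.$$
Moreover, if $\mu_0\leq\eta_0$, then $m-\frac{d}{2n}\leq\mu_0\leq\eta_0\leq2m-\frac dn$.
\end{thm}

\begin{proof}
Multiplication by $s_0$ shows that $\fb'$ has a nonzero syzygy of bidegree $(\mu-1,n-1)$ exactly when $\mu>\eta_0$. So the criterion follows from Proposition \ref{prop:r}, and the determinant is given by Proposition \ref{prop:det} and Lemma \ref{lem:mult}. By Lemma \ref{lem:van} and \eqref{eq:E},
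$$l=\chi(\Fc_1)=4\mu n-\big(2n(\mu+m)-d\big)=2n(\mu-m)+d,$$
and $q=\mu n-l$ when $r=0$. The inequalities express that $l\geq0$ for $\mu=\mu_0$ and that $q\geq0$ for $\mu=\eta_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
By Proposition \ref{prop:r}, the condition on $\fb'$ is equivalent to $r=0$, hence to $\MM$ being square. Its determinant is then $\Delta=F^{\deg\phi}$.
\end{proof}

\begin{ex}
In affine coordinates $s,t$, take $m=n=2$ and $\fb=(s^2,st,t^2,s^2t^2)$. Then $F=x_0x_2-x_1^2$ and $\deg\phi=2$. The only base point is the origin $p$, where $\Ic_p=(s,t)^2$, so $d_p=3$, $e_p=4$ and $L_p=x_3$. The moving planes of degree at most one in $t$ have the basis
$$L_1=tx_0-sx_1,\qquad L_2=tx_1-sx_2,\qquad L_3=x_3-stx_1,\qquad t(x_3-s^2x_2),$$
and $\mu_0=2$. The quadric $stF$ of bidegree $(1,1)$ vanishes on $Y$. This is clear away from $p$, and near $p$ it follows from $sF=x_1L_1-x_0L_2$. With rows indexed by $1,s,t,st$, we obtain
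$$\MM_{(1,1)}=\begin{pmatrix}0&0&x_3&0\\-x_1&-x_2&0&0\\x_0&x_1&0&0\\0&0&-x_1&F\end{pmatrix},$$
whose determinant is $F^2x_3$, in agreement with Theorem \ref{thm:main}.
\end{ex}

\end{document}
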